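\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set up}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title{Hirzebruch's problem for nodal $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

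\subsection{Main results}

Let $X$ be a normal complex projective $3$-fold and $A\subset X$ an irreducible surface. The pair $(X,A)$ is a \emph{compactification of $\C^3$} if $X\sm A$ is biholomorphic to $\C^3$. For non-singular $X$, irreducibility of the boundary amounts to $b_2(X)=1$, and the classification of these pairs is the projective $3$-dimensional case of Hirzebruch's Problem 27 \cite{Hir}. It was solved through the work of Furushima, Nakayama, Peternell, Schneider and Prokhorov \cite{Fur86,FN,PS,Pro92,Fur93}; see \cite{CPPZ} for a survey. The $3$-fold $X$ is $\PS^3$, a quadric, the del Pezzo $3$-fold $V_5$, or a special Fano $3$-fold $V_{22}$ of genus $12$.

Two lines of work lead to the same problem for singular $X$. Furushima found non-projective Moishezon compactifications of $\C^3$ with $b_2=1$; those with nef boundary are small resolutions of singular Fano compactifications \cite{Fur96,Fur98}. In Mori theory, one looks for the completions of affine space into Mori fibre spaces, and these have terminal singularities \cite{DK,DKN}. Furushima treated the Fano compactifications of index $2$ that have a small resolution \cite{Fur04}. To my knowledge, the problem has remained open in index $1$, even when $X$ is \emph{nodal}, that is, has at worst ordinary double points. The difficulty is that every node lowers the third Betti number, so that the obstructions available for non-singular $3$-folds are lost.

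I settle the problem for nodal $3$-folds. Only the homology of $\C^3$ matters: call a non-singular variety a \emph{homology cell} if it has the integral homology of a point.

\begin{thm}[Main Theorem 1]\label{main1}
Let $X$ be a nodal Fano $3$-fold and $A\subset X$ an irreducible surface. If $X\sm A$ is a homology cell, then $X$ is non-singular.
\end{thm}

\begin{cor}\label{cor}
Every nodal projective compactification $(X,A)$ of $\C^3$ is one of the non-singular compactifications classified in \cite{Fur93}. In particular, $X$ is $\PS^3$, a quadric, $V_5$ or a $V_{22}$.
\end{cor}

Thus a factorial nodal Fano $3$-fold of Picard rank $1$ with at least one node never contains affine $3$-space as a Zariski open subset.

The boundary has to be irreducible: the quadric cone $\{xy=zw\}\subset\PS^4$ contains $\C^3$ as the complement of two planes. The second result shows that the assumption on the singularities is needed as well, and that three further deformation families appear once it is dropped.

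\begin{thm}[Main Theorem 2]\label{main2}
For every $d\in\{1,2,3,4\}$ there is a compactification $(X,A)$ of $\C^3$ such that $X$ is a factorial terminal Fano $3$-fold of index $2$ and degree $d$. For $d=4$, one can arrange that the only singular point of $X$ is $\{x^3=y^2+z^2+t^2\}$.
\end{thm}

Singular compactifications of degree $4$ already occur in Furushima's work. I do not know which families of index $1$ occur when all terminal Gorenstein singularities are allowed.

\subsection{Outline of the paper}

In Section~\ref{sec:top}, I compare the mixed Hodge structures on $H_3(X)$ and $H_3(A)$. Each node forces a numerical relation among the components of the conductor of $A$. Counting these relations shows that a singular $X$ has index $1$ and genus $8$, $9$ or $10$.

Section~\ref{sec:links} uses the Sarkisov link centred at a node to prove that the equation of $A$ vanishes to order exactly $1$ there.

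In Section~\ref{sec:double}, I deduce that each node lies on its own double curve of $A$, along which $A$ has two sheets. The normal bundle of this curve shows that the normalisation of $A$ has numerical rank at least $2$. Consequently, $A$ is also singular along curves that avoid the nodes.

Section~\ref{sec:end} shows that the conductor has no room for these additional curves, which proves Theorem~\ref{main1}. The examples of Theorem~\ref{main2} are written down in Section~\ref{sec:ex}.

Homology and cohomology have rational coefficients unless I say otherwise. I write $h^k_c$ for the dimension of $H^k_c$, and $\#Z$ for the number of irreducible components of a curve $Z$. A divisor class and its pull-backs share one symbol.

\section{The topology of the boundary}\label{sec:top}

In the non-singular case, Peternell and Schneider \cite{PS} and Furushima \cite{Fur93} study the boundary through its conductor and the irregularity of its resolution. I follow them, keeping track of the weights that the nodes introduce.

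\subsection{Homology of a factorial nodal Fano $3$-fold}

Let $X$ be a factorial nodal Fano $3$-fold of Picard rank $1$ with $N$ nodes. Denote by $H$ the ample generator of its Picard group and write $-K_X=iH$. The degree of $X$ is $H^3$; if $i=1$, the genus $g$ is defined by $H^3=2g-2$.

The $3$-fold $X$ deforms to a non-singular Fano $3$-fold with the same Picard rank, index and degree \cite{Nam,JR}. Let $h$ be the Hodge number $h^{1,2}$ of this smoothing. By the classification \cite{IP}, $h=0$ for $i\geq3$, and $h=21,10,5,2,0$ for $i=2$ and $H^3=1,\dots,5$. For $i=1$:
\[
\begin{array}{c|cccccccccc}
g&2&3&4&5&6&7&8&9&10&12\\ \hline
h&52&30&20&14&10&7&5&3&2&0
\end{array}
\]
If $i=1$ and $g\geq5$, then $H$ embeds $X$ in $\PS^{g+1}$ \cite[\S4]{Pro19}.

The following lemma is a special case of the description of the weight filtration in \cite{NS}.

\begin{lem}\label{lem:H3}
Let $X'\to X$ be the blow up of all the nodes. There is an exact sequence
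\[
0\to H_3(X')\to H_3(X)\to\bigoplus_{P\text{ node}}H_3(X,X\sm P)\to0.
\]
The first term is pure of weight $-3$ and has dimension $2(h-N)$. Each summand of the last term has weight $-2$ and dimension $1$. In particular, $N\leq h$.
\end{lem}

\begin{proof}
Let $E_P\simeq\PS^1\times\PS^1$ be the exceptional divisors. The Mayer--Vietoris sequence reads
\[
0\to H_3(X')\to H_3(X)\to\bigoplus H_2(E_P)\to H_2(X').
\]
The connecting map factors through the groups $H_3(X,X\sm P)$. Each of these is the second homology of the link of $P$, and maps isomorphically to the line in $H_2(E_P)$ spanned by the difference of the rulings. As $X$ is factorial, $H^2(X')$ is spanned by $H$ and the $E_P$, so these differences vanish in $H_2(X')$. This gives the exact sequence. Smoothing a node lowers the Euler number by $1$, hence $b_3(X)=2h-N$.
\end{proof}

\subsection{The normalisation of the boundary}

\begin{setup}\label{setup}
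Let $(X,A)$ be as in Theorem~\ref{main1} and put $U=X\sm A$. By Poincar\'e duality on $U$, the inclusion induces isomorphisms
\begin{equation}\label{eq:iso}
H_k(A,\Z)\simeq H_k(X,\Z)\qquad(k\leq4).
\end{equation}
Hence $\Cl X=H_4(X,\Z)$ is freely generated by $A$. A $\Q$-Cartier divisor is Cartier at a node, so $X$ is factorial of Picard rank $1$ and $A\in|H|$.

Let $\nu\colon B\to A$ be the normalisation, $S\to B$ the minimal resolution and $q=h^1(\OO_S)$. Let $\Gamma\subset A$ be the non-normal locus and $\tG=\nu^{-1}(\Gamma)$; both are curves, possibly empty. I identify the components of $\tG$ with their proper transforms on $S$. By adjunction,
\[
K_S+D\sim(1-i)H,
\]
where $D$ is effective and maps to the conductor divisor of $B$.

For a component $\Lambda$ of $\Gamma$, let $\delta_\Lambda\geq1$ be the $\delta$-invariant of the plane curve singularity cut on $A$ by a general transversal to $\Lambda$. The conductor of this singularity has degree $2\delta_\Lambda$ on the normalisation. Therefore
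\[
H\cdot D=2\delta,\qquad\text{where}\quad\delta=\sum_\Lambda\delta_\Lambda\deg\Lambda.
\]

On the normal surface $B$, I use Mumford's intersection numbers \cite{Mum}. The intersection number of two distinct curves is a sum of positive contributions from their common points. Let $\Num(B)$ be the space of Weil $\Q$-divisors modulo numerical equivalence, $\rho$ its dimension, and $H^\perp\subset\Num(B)$ the subspace of classes of degree $0$. Finally, put
\[
W=\ker\big[H_2(\tG)\to H_2(\Gamma)\big],\qquad R=\ker\big[W\to\Num(B)\big].
\]
\end{setup}

At most $\delta_\Lambda+1$ components of $\tG$ lie over $\Lambda$, so that
\begin{equation}\label{eq:W}
\dim W=\#\tG-\#\Gamma\leq\delta.
\end{equation}

\begin{pro}\label{pro:rel}
The image of $W$ in $\Num(B)$ is $H^\perp$, and the Mayer--Vietoris map $\partial\colon H_3(A)\to H_2(\tG)$ has image $R$. Moreover,
\[
\dim R=N,\qquad q=h-N,\qquad \#\tG-\#\Gamma=N+\rho-1.
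\]
\end{pro}

\begin{proof}
The exceptional curves of $S\to B$ are independent in $H_2(S)$, and they span the kernel of $H_2(S)\to H_2(B)$. It follows that $H_3(B)\simeq H_3(S)$, and that a divisor on $B$ is numerically trivial exactly when its class in $H_2(B)$ vanishes. The Mayer--Vietoris sequence of $\nu$ gives an exact sequence of mixed Hodge structures
\[
0\to H_3(S)\to H_3(A)\stackrel{\partial}\to W\to H_2(B)\to H_2(A).
\]
By \eqref{eq:iso}, the last map is the degree with respect to $H$. This proves the first sentence. The group $H_3(S)$ has weight $-3$ and dimension $2q$, while $R$ has weight $-2$. The equalities follow from \eqref{eq:iso} and Lemma~\ref{lem:H3}.
\end{proof}

\subsection{A bound on the genus}

A \emph{ruling} of $S$ is a morphism onto a curve with general fibre $f\simeq\PS^1$. Its degree is $k=H\cdot f$.

\begin{lem}\label{lem:ruling}
If $S$ has a ruling of degree $k$, then
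\[
K_S\cdot H+\frac{H^2}{k}\geq2k(q-1).
\]
If equality holds, $k$ divides the degree of every curve contained in a fibre.
\end{lem}

\begin{proof}
Contract $S$ to a $\PS^1$-bundle $S_0$ and write $H=H_0-\sum a_je_j$, where the $e_j$ are the total transforms of the exceptional curves. Both $e_j$ and $f-e_j$ are effective classes, so $0\leq a_j\leq k$. The class $kK_{S_0}+2H_0$ is a multiple of $f$, hence has square $0$. Expanding the square gives
\[
K_S\cdot H+\frac{H^2}{k}=2k(q-1)+\sum a_j\Big(1-\frac{a_j}{k}\Big).
\]
In case of equality, each $a_j$ is $0$ or $k$. Curves in fibres are integral combinations of $f$ and the $e_j$.
\end{proof}

\begin{pro}\label{pro:genus}
If $i\geq2$, then $h=0$. If $X$ is singular, then $i=1$ and $g\in\{8,9,10\}$, every component of $\Gamma$ is isomorphic to $\PS^1$, and one of the following holds:
\begin{enumerate}
\item[(a)] $B=S$ is a $\PS^1$-bundle whose fibres have degree $1$.
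\item[(b)] $q\geq1$, $g\geq9$, the ruling of $S$ has degree $k\geq2$, and
\begin{equation}\label{eq:b}
\delta\leq\frac{g-1}{k}-k(q-1).
\end{equation}
\item[(c)] $S$ is rational, $K_S+H$ is nef, and $4\delta\leq2g+7$.
\end{enumerate}
\end{pro}

\begin{proof}
Suppose that $i=2$, or that $i=1$ and $N\geq1$. In the second case $\delta\geq N\geq1$. In both cases $K_S\cdot H<0$, so $S$ is birationally ruled. Put $p=1$ if $i=2$, and $p=g$ if $i=1$. Then
\[
2p-2-2\delta=(K_S+H)\cdot H\geq2q-2.
\]
Indeed, this follows from Lemma~\ref{lem:ruling} if $q\geq1$, and from $\chi(K_S+H)=h^0(K_S+H)\geq0$ if $q=0$. By Proposition~\ref{pro:rel} and \eqref{eq:W},
\begin{equation}\label{eq:hp}
h+\rho-1\leq q+\delta\leq p.
\end{equation}
For $i=2$ this forces $h=0$. From now on $X$ is singular. Then $h\geq1$, so $i=1$, and \eqref{eq:hp} leaves $7\leq g\leq10$.

The conductor ideal in $\OO_A$ is $\nu_*\omega_B$. The map $H^2(\nu_*\omega_B)\to H^2(\OO_A)$ is a surjection between spaces of dimension $1$, and $H^1(\OO_A)=0$. Hence the conductor scheme has $H^1(\OO)=0$. The same is then true of each component of $\Gamma$, which is therefore a non-singular rational curve.

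Assume that $S$ has a ruling of degree $1$. A singular fibre would contain a $(-1)$-curve of degree $0$, contrary to the minimality of $S\to B$. If $S\neq B$, then $A$ is a cone that spans $\PS^g$, and its vertex has embedding dimension $g>4$, which is absurd. So (a) holds and $\rho=2$, and \eqref{eq:hp} rules out $g=7$.

Assume that there is no such ruling. If $q\geq1$, then \eqref{eq:b} is Lemma~\ref{lem:ruling}. It gives $h\leq q+\delta\leq(g+1)/2$, whence $g\geq9$. If $q=0$, then $K_S+H$ is nef: a negative extremal ray would give a $(-1)$-curve of degree $0$, a ruling of degree $1$, or $S=\PS^2$ with $H^2\leq4$. Thus
\[
0\leq(K_S+H)^2=K_S^2-4\delta+2g-2\leq2g+7-4\delta.
\]
Since $\delta\geq N=h$, again $g\neq7$.
\end{proof}

\section{Sarkisov links and the multiplicity of the boundary}\label{sec:links}

From here to the end of Section~\ref{sec:end}, the pair $(X,A)$ is as in Set up~\ref{setup} and $X$ is assumed to be singular. In this section, I show that if $A$ vanishes to order at least $2$ at a node, then $U$ can be described on a quadric or a del Pezzo $3$-fold, where its homology can be computed.

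\subsection{Four links}

Let $\tX\to X$ be the blow up of one node or, if $g=10$, of a line in the non-singular locus of $X$. Denote the exceptional divisor by $E$ and put $L=H-2E$.

The links below are known: the last is the double projection of Fano and Iskovskikh \cite{IP}, extended to factorial $3$-folds in \cite{Pro15}, and the others are described for one-nodal $3$-folds in \cite{KP}. I include a proof, by Takeuchi's numerical method \cite{Tak}, that allows further nodes.

\begin{pro}\label{pro:link}
There is a flop $\tX\dashrightarrow X^+$, possibly trivial, and a morphism $\sigma\colon X^+\to V$ to a factorial nodal Fano $3$-fold whose Picard group is generated by $L$. The morphism $\sigma$ is the blow up of an irreducible, at worst nodal curve $C$ in the non-singular locus of $V$. Its exceptional divisor $F$ is as follows.
\[
\begin{array}{cc|lccc}
\text{centre}&g&V&\deg C&p_a(C)&F\\ \hline
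\text{node}&8&\text{non-singular quadric}&8&4&2H-5E\\
\text{node}&9&\text{index $2$, degree $4$}&4&0&H-3E\\
\text{node}&10&\text{non-singular }V_5&6&1&H-3E\\
\text{line}&10&\text{non-singular quadric}&7&2&2H-5E
\end{array}
\]
\end{pro}

\begin{proof}
The class $-K=H-E$ is base point free and big. Vanishing twice along $E$ imposes at most $5$ conditions on $|H|$ for a node and at most $7$ for a line. All members of $|H|$ are prime, so $|H-\mu E|$ is mobile for some $\mu\geq2$. A $K$-trivial curve $\gamma$ has $E\cdot\gamma=H\cdot\gamma>0$, hence lies in the base locus of $|H-\mu E|$. There are thus finitely many such curves; let $X^+$ be their flop. Flops preserve the analytic types of the singularities \cite[2.4]{Kol}, so $X^+$ is factorial and nodal.

Let $\sigma$ be the contraction of the other extremal ray of $X^+$. It is one of the contractions classified by Mori and Cutkosky \cite{Cut}; in particular it is not small. Let $\ell$ be a minimal rational curve in this ray. Then $E\cdot\ell>0$ and $(H-\mu E)\cdot\ell\geq0$, so $L\cdot\ell\geq0$. Also $L\cdot\ell+E\cdot\ell=-K\cdot\ell\leq3$.

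The form $\langle\alpha,\beta\rangle=-K\cdot\alpha\cdot\beta$ is invariant under flops. It has $\langle H,H\rangle=2g-2$ and $\langle E,E\rangle=-2$, while $\langle H,E\rangle$ is $0$ for a node and $1$ for a line.

Suppose that $L\cdot\ell>0$. If $-K\cdot\ell=3$, then $\sigma$ is a $\PS^2$-bundle with fibre class $2H-5E$ or $H-4E$, but neither class is isotropic. If $-K\cdot\ell=2$, then $H-3E$ is nef and defines $\sigma$. Its square is negative, except for a node with $g=10$, where it is $0$. In that case $\sigma$ would be a del Pezzo fibration of degree $\langle-K,H-3E\rangle=12$, which is impossible. Hence $L$ defines $\sigma$.

In the four rows of the table, $\langle L,L\rangle=6,8,10,6$ and $\langle-K,L\rangle=10,12,14,11$. As $L$ is primitive and $\langle L,L\rangle>2$, the morphism $\sigma$ is birational. Write $-K\equiv jL-aF$.

If $\sigma(F)$ is a point, then $\langle L,F\rangle=0$ and $j=\frac53,\frac32,\frac75,\frac{11}6$. Since $2K_V$ is Cartier, $g=9$ and $V$ is not Gorenstein, so that $F$ is a plane and $a=\frac12$. But then $F=H-4E$ has square $-16$ instead of $-2$.

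So $\sigma$ blows up a curve $C$ with planar singularities in the non-singular locus of $V$. A singularity $\phi(x,y)=0$ of $C$ gives a singularity $uv=\phi(x,y)$ of $X^+$, hence $C$ is at worst nodal. Now $a=1$, and $j$ is the index of $V$; we have $j\geq2$ because $F$ is effective. Furthermore,
\[
jL^3=\langle L,L\rangle,\qquad\deg C=\langle L,F\rangle,\qquad2p_a(C)-2=\langle F,F\rangle.
\]
Index $3$ forces $L^3=2$ and index $4$ forces $L^3=1$. In the first and last rows, $j=2$ would give $p_a(C)<0$. The table follows, with non-singularity of $V$ given by Lemma~\ref{lem:H3}.
\end{proof}

I also need some consequences of the classification of Gorenstein del Pezzo surfaces.

\begin{lem}\label{lem:dP}
Let $Y\subset\PS^d$, $d\in\{4,5\}$, be an integral anticanonically embedded Gorenstein surface of degree $d$ that is not a cone. Then $b_1(Y)=b_3(Y)=0$. If $d=5$ and $b_2(Y)=1$, one of the following holds:
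\begin{enumerate}
\item $Y$ is normal and contains exactly one line.
\item $Y$ is singular along a line, the other lines on $Y$ are pairwise disjoint, and every hyperplane section with at least three components is a union of lines.
\end{enumerate}
\end{lem}

\begin{proof}
If $Y$ is normal, it is rational with Du Val singularities \cite{HW}. The only such quintic with $b_2=1$ has a point of type $A_4$ and a single line.

Otherwise, by \cite{Rei}, the normalisation of $Y$ is a non-singular rational scroll or the Veronese surface in $\PS^{d+1}$, and $Y$ is obtained by mapping a reduced conic two-to-one onto a line. The components of this conic are numerically independent, so the Mayer--Vietoris sequence gives $b_1=b_3=0$. If $d=5$ and $b_2=1$, the conic is reducible. The scroll is then $\F_3$, and its negative section is identified with one fibre. The second statement follows.
\end{proof}

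\subsection{The multiplicity of the boundary}

\begin{pro}\label{pro:mult}
The proper transform of $A$ on $\tX$ has class $H-E$. In other words:
\begin{enumerate}
\item At each node of $X$, the equation of $A$ has a non-zero linear part.
\item If $g=10$, no line in the non-singular locus of $X$ is a component of $\Gamma$.
\end{enumerate}
\end{pro}

\begin{proof}
\setcounter{step}{0}
Write $\tA\sim H-mE$ and assume that $m\geq2$. Let $A^+,E^+\subset X^+$ be the proper transforms, and put $T=\sigma(E^+)$. By the table, $T$ is a hyperplane section if $V$ has index $2$, and a quadric section otherwise. The flopping curves lie in $\tA$ and the flopped curves lie in $E^+$. Hence
\[
U\simeq X^+\sm(A^+\cup E^+).
\]
A fibre $\ell$ of $F\to C$ has $E^+\cdot\ell=1$ and $A^+\cdot\ell=2-m$. There are two possibilities:
\begin{itemize}
\item $m=3$, $A^+=F$, and $U\simeq V\sm T$;
\item $m=2$ and $A^+=\sigma^*M$, for an integral hyperplane section $M\not\supset C$ of $V$.
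\end{itemize}
In the second case, a superscript $\circ$ denotes the complement of $M$ or of $A^+$; I abbreviate $(X^+)^\circ$ and $(E^+)^\circ$ to $X^\circ$ and $E^\circ$. The variety $U$ is then an affine modification of $V^\circ$, and the first step is a homology computation of the kind used in \cite{KZ}.

\begin{step}
If $m=2$, then $h^2_c(E^\circ)=h^2_c(T^\circ)=0$, $h^1_c(C^\circ)\geq p_a(C)$, and
\begin{equation}\label{eq:mod}
h^3_c(T^\circ)\geq h^3_c(E^\circ)=h^3_c(V^\circ)+h^1_c(C^\circ).
\end{equation}
\end{step}

As $X^\circ\sm E^\circ=U$, we have $H^k_c(X^\circ)\simeq H^k_c(E^\circ)$ for $k\leq4$. The Leray sequence of $\sigma$ is
\[
\cdots\to H^k_c(V^\circ)\to H^k_c(X^\circ)\to H^{k-2}_c(C^\circ)\to H^{k+1}_c(V^\circ)\to\cdots.
\]
Here $H^0_c(C^\circ)=0$, and $H^2_c(V^\circ)=0$ because $V^\circ$ is an affine local complete intersection of dimension $3$. The map on $H^4_c$ is injective. Indeed, deleting the nodes of $V^\circ$ changes neither group, and pull-back by a proper birational morphism onto a manifold is injective. This computes $h^2_c(E^\circ)$ and $h^3_c(E^\circ)$.

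The fibres of $E^\circ\to T^\circ$ are points, apart from finitely many copies of $\PS^1$. So the pull-back is injective on $H^2_c$ and surjective on $H^3_c$. Finally, $h^1_c(C^\circ)\geq b_1(C)\geq p_a(C)$, since $C$ is at worst nodal.

\begin{step}
The centre of the blow up is not a line.
\end{step}

Otherwise $m=2$ and $V$ is a non-singular quadric. The quartic surface $T$ has embedding dimension at most $3$ everywhere, so it is not a cone. Put $Z=T\cap M$. By Step 1 and Lemma~\ref{lem:dP}, the exact sequence of the pair $(T,Z)$ gives
\[
H^1(Z)=0,\qquad\#Z\geq h^3_c(T^\circ)+1\geq h^3_c(V^\circ)+3.
\]
If $M$ is non-singular, then $h^3_c(V^\circ)=1$ and $Z$ is a quadrilateral, contradicting $H^1(Z)=0$.

So $M$ is a cone with vertex $v$, and projection from $v$ identifies $V^\circ$ with $\C^3$. Two lines and a non-singular conic on $M$ form a loop, hence $Z$ contains three lines through $v$. These span the tangent space of $V$, so $T$ is cut out on $V$ by a quadric singular at $v$. Then $T^\circ$ is an irreducible quadric in $\C^3$ and $h^3_c(T^\circ)\leq1$. This contradicts \eqref{eq:mod}.

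\medskip
From now on the centre is a node $P$, and $E\simeq\PS^1\times\PS^1$. The flopping curves are the proper transforms of the lines through $P$, so they are disjoint. There is at least one, because $L^2\cdot E=8\neq\deg T$. Locally over the anticanonical model, a flop is induced by an involution that acts as $-1$ on the class group \cite{Kol}. Hence the flopped curves are disjoint non-singular rational curves of $L$-degree $1$.

\begin{step}
If $m=2$, then $h^3_c(V^\circ)+h^1_c(C^\circ)\leq1$. In case of equality, the flopped curves lie in $A^+$, and
\[
E^\circ\simeq E\sm\Theta\simeq\C\times\C^*,
\]
where the divisor $\Theta=\tA|_E$ is of one of two types:
\begin{enumerate}
\item[(i)] two lines and a non-singular conic through a common point;
\item[(ii)] $2r+r'+r''$, where $r',r''$ are disjoint lines that meet the line $r$.
\end{enumerate}
\end{step}

Let $\Xi\subset E^\circ$ be the part of the flopped locus outside $A^+$. It is a disjoint union of affine lines, and $E^\circ\sm\Xi\simeq E\sm\Theta$. Step 1 therefore gives $H^2_c(E\sm\Theta)=0$, and
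\[
h^3_c(E^\circ)=h^3_c(E\sm\Theta)-\#\Xi.
\]
The vanishing means that $H^1(\Theta)=0$ and that $H^2(E)$ injects into $H^2(\Theta)$. Thus $h^3_c(E\sm\Theta)=\#\Theta-2$. A curve of bidegree $(2,2)$ with $H^1=0$ has at most three components, and has three only in cases (i) and (ii).

\begin{step}
The genus is $10$.
\end{step}

If $g=8$, then $m=2$ and $p_a(C)=4$, which contradicts Steps 1 and 3. Suppose that $g=9$. Proposition~\ref{pro:genus}, applied to $(V,T)$, excludes $m=3$. So $m=2$, and $H^3_c(V^\circ)$ surjects onto the kernel of $H^3(V)\to H^3(M)$.

Let $n\leq2$ be the number of nodes of $V$. By Lemma~\ref{lem:H3}, the pieces of $H^3(V)$ of weights $2$ and $3$ have dimensions $n$ and $4-2n$. In particular $b_3(V)\geq2$, so $b_3(M)\neq0$ by Step 3. By Lemma~\ref{lem:dP}, $M$ is a cone over an integral quartic curve of arithmetic genus $1$. Its vertex $v$ has embedding dimension $4$, hence is a node of $V$. The group $H^3(M)$ has either weight $3$ and dimension $2$, or weight $2$ and dimension $1$, so $H^3(V)$ does not inject into it. Therefore equality holds in Step 3, with $h^3_c(V^\circ)=1$ and $C^\circ\simeq\C$.

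A flopped curve maps to a line in $T\cap M$, and all lines on $M$ pass through $v$. So $v\in T$. Projection from $v$ embeds $V^\circ$ as a quadric in $\C^4$, and $T^\circ$ as an irreducible quadric in $\C^3$. The surface $T^\circ$ is normal and $E^\circ$ is affine, hence $T^\circ\simeq E^\circ\simeq\C\times\C^*$. This quadric is a cylinder over a hyperbola, and $C^\circ\simeq\C$ must be one of its rulings. Then $C$ lies in a plane through $v$. This is impossible for a non-singular rational quartic.

\begin{step}
The surface $T$ is normal and $b_2(T)\geq2$. In particular, $m=2$.
\end{step}

The birational map $E\dashrightarrow T$ is given by six sections of $\OO(2,2)$ with finitely many common zeros. The squares of the multiplicities of the base points, infinitely near ones included, add up to $8-\deg T=3$. So there are three simple base points. Let $E'\to E$ be their blow up, with exceptional classes $e_1,e_2,e_3$, and let $r,r'$ be the classes of the two rulings. The morphism $E'\to T$ is given by the complete anticanonical system. Thus $T$ is normal, and $b_2(T)$ is $5$ minus the number of $(-2)$-curves on $E'$.

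There is at most one $(-2)$-curve of the form $r-e_a-e_b$, at most one of the form $r'-e_a-e_b$, and at most two of the form $e_a-e_b$. If there are two of the last form, the base points lie over a single point of $E$, and the first two forms cannot both occur. Hence $b_2(T)\geq2$. If $m=3$, this contradicts \eqref{eq:iso} for $(V,T)$.

\begin{step}
The case $g=10$, $m=2$ does not occur.
\end{step}

Since $p_a(C)=1$, equality holds in Step 3, with $h^3_c(V^\circ)=0$ and $h^1_c(C^\circ)=1$. Hence $b_2(M)=1$, and $C\cap M$ is a single point $c$. The surface $M$ is not a cone, so Lemma~\ref{lem:dP} applies to it. As $T$ is normal, $T^\circ\simeq E^\circ\simeq E\sm\Theta$. It follows that $Z=T\cap M$ has $b_2(T)+1\geq3$ components.

The pull-back $\Theta-\sum e_a$ of $Z$ to $E'$ is supported on the whole preimage of $\Theta$. In particular, it contains every curve that is exceptional over $E$. So the base points lie over singular points of the divisor $\Theta$, and each point of $E$ that is blown up contributes a line to $Z$.

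Suppose that $\Theta$ is of type (i). All base points lie over the triple point. At least one of the two lines of $\Theta$ passes through only one base point, and maps to a second line in $Z$. So $M$ is not normal and $Z$ consists of lines. The conic must then pass through all three base points. The $(-1)$-curves $r-e_1$, $r'-e_1$ and $e_3$ all meet the chain of $(-2)$-curves $e_1-e_2$, $e_2-e_3$. They give three concurrent lines on $M$, contrary to Lemma~\ref{lem:dP}.

Suppose that $\Theta$ is of type (ii). Both $|L|$ and $|-K|$ induce morphisms on $E'$, so $E'$ maps to $X^+$. The divisor $F=2L+K$ pulls back to
\[
\Phi\sim3r+3r'-2\sum e_a.
\]
A line in $Z$ has class $e_a$, $r-e_a$ or $r'-e_a$. It meets $\Phi$, hence passes through $c$. If $M$ were not normal, $Z$ would contain two disjoint lines. So $M$ is normal, and $Z$ is the reduced sum of one line and two conics. Consequently, the base points lie over a single point of $r\sm(r'\cup r'')$, and the proper transform $\tilde r$ of $r$ is the $(-2)$-curve $r-e_1-e_2$.

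Let $\widetilde C\subset E'$ be the proper transform of $C$. The difference $\Phi-\widetilde C$ is a sum of $(-2)$-curves, and these are all orthogonal to the class $r$. Therefore
\[
\widetilde C\sim br+3r'-\sum m_ae_a,\qquad b\geq1,\quad m_1\geq m_2\geq m_3\geq0.
\]
The curve $\widetilde C$ meets the disjoint curves $r'$ and $r''$, at points that both map to $c$. These points lie on contracted curves, hence on $\tilde r$. Thus $3-m_1-m_2=\widetilde C\cdot\tilde r\geq2$ and $\sum m_a\leq1$. This gives $\deg C=2b+6-\sum m_a\geq7$, whereas $\deg C=6$.
\end{proof}

\section{Double curves through the nodes}\label{sec:double}

Proposition~\ref{pro:mult} determines the local form of $A$ at the nodes. I use this first to locate the relations of Proposition~\ref{pro:rel}, and then to bound the self-intersection of the curves involved.

\begin{lem}\label{lem:nc}
At each node $P$, the surface $A$ is analytically isomorphic to $\{zw=0\}\subset\C^3$. Let $\Gamma_P$ be the component of $\Gamma$ through $P$. Then:
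\begin{enumerate}
\item Exactly two components $\Gamma_P',\Gamma_P''$ of $\tG$ lie over $\Gamma_P$. They map isomorphically onto it and have multiplicity $1$ in $D$.
\item The $N$ curves $\Gamma_P$ are distinct.
\item Let $\Gamma_0$ be the union of the remaining components of $\Gamma$, and $W_0\subset W$ the subspace of cycles supported over $\Gamma_0$. Then $W_0\to H^\perp$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{pro:mult}, the germ $(A,P)$ is a hypersurface in $\C^3$ whose quadratic part has rank at least $2$. It is therefore $\{zw=t^n\}$ for some $n\geq2$, or $\{zw=0\}$. By Lemma~\ref{lem:H3}, the maps
\[
\lambda_P\colon H_3(A)\simeq H_3(X)\to H_3(X,X\sm P)\simeq\Q
\]
are $N$ independent linear forms. Each factors through $H_3(A,A\sm P)$. This group vanishes for $\{zw=t^n\}$, which proves the first assertion.

The curve $\tG$ has two local branches over $P$, and for $\alpha\in H_3(A)$ the cycle $\partial\alpha\in W$ has opposite coefficients on them. By the local Mayer--Vietoris sequence, these coefficients determine the image of $\alpha$ in $H_3(A,A\sm P)$. So $\lambda_P(\alpha)$ is a fixed multiple of the coefficient of one branch. If both branches belonged to the same component of $\tG$, then $\lambda_P$ would vanish. If $\Gamma_P=\Gamma_Q$, then $\lambda_P$ and $\lambda_Q$ would be proportional. This proves 1 and 2.

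The coefficients of the $\Gamma'_P$ are thus coordinates on the $N$-dimensional space $R$. Hence $W=R\oplus W_0$, and 3 follows from Proposition~\ref{pro:rel}.
\end{proof}

\begin{pro}\label{pro:rho}
We have $\rho\geq2$.
\end{pro}

\begin{proof}
Fix a node $P$. Write $\Gamma',\Gamma''$ for the two curves over $\Gamma_P$, and $d=\deg\Gamma_P$. On the blow up $\tX$ of $P$, the proper transform of $\Gamma_P$ is a non-singular rational curve in the non-singular locus, and meets $E$ transversally once. Its normal bundle $\NN$ has degree $d-3$. At a general point, the two sheets of $A$ give two distinct lines in the fibre of $\NN$. These extend to line subbundles $\NN',\NN''\subset\NN$, and
\begin{equation}\label{eq:N}
\deg\NN'+\deg\NN''\leq d-3,
\end{equation}
with equality only if $\NN=\NN'\oplus\NN''$.

For $a\gg0$, the sections of $aH$ that vanish on $\Gamma_P$ generate its ideal, hence generate $\NN^*\otimes\OO(aH-E)$. Let $\Sigma$ be the zero divisor of a general such section, and write $\nu^*\Sigma=\Gamma'+\Gamma''+\Delta$. The induced section of $(\NN')^*\otimes\OO(aH-E)$ has $ad-1-\deg\NN'$ distinct zeros, which avoid any prescribed finite set. At each of them, $\Sigma$ is tangent to the first sheet, so that $\Delta$ meets $\Gamma'$ at a non-singular point of $B$. Hence $\Gamma'\cdot\Delta\geq ad-1-\deg\NN'$, that is,
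\begin{equation}\label{eq:self}
\Gamma'\cdot(\Gamma'+\Gamma'')\leq\deg\NN'+1.
\end{equation}
If equality holds, $\Delta$ meets $\Gamma'$ at no other point. The same applies to $\Gamma''$.

Assume that $\rho=1$. Then $\Gamma'\equiv\Gamma''\equiv\frac{d}{2g-2}H$, and \eqref{eq:N} and \eqref{eq:self} give
\[
\frac{d^2}{9}\leq\frac{d^2}{g-1}\leq\Big\lfloor\frac{d-1}{2}\Big\rfloor.
\]
The only solution is $d=3$, $g=10$, and then \eqref{eq:N} and \eqref{eq:self} are equalities.

In this case $\Gamma'\cdot\Gamma''>0$, so there is a point $y\in\Gamma'\cap\Gamma''$. It does not lie over $P$, nor on $\Delta$. Since $B$ is normal, the equation of $\Sigma$ divides in $\OO_{B,y}$ every function that vanishes on $\Gamma_P$. Near $y$, the map $\nu$ therefore lifts to the blow up of $X$ along $\Gamma_P$. The lift sends $\Gamma'$ and $\Gamma''$ into the sections of the exceptional divisor defined by $\NN'$ and $\NN''$. These sections are disjoint because $\NN=\NN'\oplus\NN''$, a contradiction.
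\end{proof}

\section{Proof of Main Theorem 1}\label{sec:end}

I now exclude the three cases of Proposition~\ref{pro:genus}. Put
\[
\delta_0=\delta-\sum_P\deg\Gamma_P=\sum_{\Lambda\subset\Gamma_0}\delta_\Lambda\deg\Lambda,
\]
and call a component of $\Gamma_0$ \emph{split} if its preimage in $B$ is reducible. The results obtained so far have the following consequences.
\begin{enumerate}
\item[(S1)] $1\leq\rho-1=\dim W_0\leq\delta_0$. In particular, there is a split component.
\item[(S2)] Two components of $\tG$ over the same split component are not numerically proportional on $B$, because $W_0$ injects into $\Num(B)$.
\item[(S3)] $\Gamma_0$ contains no node. If $g=10$, it contains no line.
\item[(S4)] $\#\tG-\rho=\#\Gamma+N-1\geq2N$. If $q=0$, then $N=h\geq2$, and so $\#\tG\geq\rho+4$.
\end{enumerate}
Recall that $D\in|-K_S|$. Given a ruling of $S$, I call a curve \emph{vertical} if it lies in a fibre, and \emph{horizontal} otherwise.

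\begin{lem}\label{lem:double}
Assume that $S$ has a ruling of degree at most $2$, and that $D$ contains every horizontal curve of degree $0$. Then the horizontal part of $D$ is $2\Sigma_0$ for a section $\Sigma_0$. At most $\rho-1$ fibres contain two curves of positive degree.
\end{lem}

\begin{proof}
Let $a$ be the number of such fibres and $\eta$ the number of horizontal curves of degree $0$. Counting the components of the fibres gives $\rho=2+a-\eta$. The horizontal part $D_h$ has $D_h\cdot f=2$, so it is enough to show that it is not reduced.

Suppose that it is. Each of its components $Y$ satisfies $Y\cdot(D-Y)=2-2p_a(Y)$. If $D_t\neq0$ is the part of $D$ in one fibre, then $H^1(\OO_{D_t})=0$, and
\[
D_t\cdot D_h=-D_t\cdot(K_S+D_t)=2\chi(\OO_{D_t})\geq2.
\]
For $q\geq1$, this shows that $D$ has no vertical part; but the rational curves $\Gamma'_P$ are vertical. For $q=0$, it shows that the vertical part of $D$ lies in at most two fibres. Then $\#\tG\leq(2-\eta)+(2+a)=\rho+2$, contrary to (S4).
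\end{proof}

\subsection{Case (a): scrolls}

By Lemma~\ref{lem:double}, $D$ is the sum of $2\Sigma_0$ and of fibres. Let $\Lambda$ be a split component. By (S2), both $\Sigma_0$ and a fibre lie over $\Lambda$, so $\Lambda$ is a line. By (S3), it lies in the non-singular locus of $X$, and $g\leq9$.

The curves $\Gamma'_P$ and $\Gamma''_P$ are fibres. They meet $\Sigma_0$ in two distinct points, and both map to the intersection point of the lines $\Gamma_P$ and $\Lambda$. So $\Sigma_0\to\Lambda$ has degree at least $2$, and $A$ has multiplicity $m\geq3$ along $\Lambda$.

Let $E$ be the exceptional divisor of the blow up of $\Lambda$. Since $h^0(H-2E)\geq g-5\geq2$, some other member of $|H|$ has multiplicity $m'\geq2$ along $\Lambda$. Both members are prime and $H-E$ is nef. Hence
\[
0\leq(H-E)(H-mE)(H-m'E)=2g-2-m-m'-2mm'\leq2g-19,
\]
which is false.

\subsection{Case (b): irrational boundaries}

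Suppose that $g=9$, and apply Proposition~\ref{pro:link} to a node. By Proposition~\ref{pro:mult}, $A^+\sim2L-F$. The surface $\sigma(A^+)$ is birational to $A$, contains the rational quartic $C$, and is non-singular at the general point of $C$. On a resolution of $\sigma(A^+)$, the curve $C$ is vertical because $q\geq1$. So the general fibre has $L$-degree at least $4$. The map $X\dashrightarrow V$ is given by a subsystem of $|H|$, hence $k\geq4$. Now \eqref{eq:b} gives $q=1$ and $\delta\leq2=N$. Thus $\delta_0=0$, contrary to (S1).

Suppose that $g=10$. Then $q=N=1$ and $\delta\leq9/k$. A split component $\Lambda$ has $\delta_\Lambda\deg\Lambda\leq\delta-1\leq3$, and $\deg\Lambda\geq2$ by (S3). So $\delta_\Lambda=1$, and the two curves over $\Lambda$ map isomorphically onto it. They are rational, hence vertical. A vertical curve of degree $k$ is numerically equivalent to $f$ on $B$, so (S2) forces $\deg\Lambda<k$. Since $\delta\geq3$, it follows that $k=\delta=3$ and $\deg\Lambda=2$. But then equality holds in Lemma~\ref{lem:ruling}, and no vertical curve has degree $2$.

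\subsection{Case (c): rational boundaries}

Here $N=h$. If $g=8$, then $\delta\leq5=N$, contrary to (S1). So $(g,N)$ is $(9,3)$ or $(10,2)$. In both cases (S1), (S3) and Proposition~\ref{pro:genus} give $4\leq\delta\leq6$. The divisor $G=K_S+H$ is nef, and
\[
s:=G^2=K_S^2-4\delta+2g-2,\qquad G\cdot H=2(g-1-\delta)>0.
\]

\setcounter{step}{0}
\begin{step}
The number $s$ is positive.
\end{step}

Assume that $s=0$. By the base point free theorem, a multiple of $G$ defines a ruling of degree $2$. A horizontal curve $Y$ of degree $0$ has $D\cdot Y=-G\cdot Y<0$, so Lemma~\ref{lem:double} applies.

A singular fibre contains either two curves of degree $1$, or one such curve with multiplicity $2$. Let $a\leq\rho-1$ and $b$ be the numbers of fibres of these two kinds. A fibre of the second kind has at least three components, so $a+2b\leq8-K_S^2$. The number of vertical curves of degree $1$ is therefore
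\[
2a+b\leq\tfrac32(\rho-1)+g+3-2\delta.
\]
The curves $\Gamma'_P$ and $\Gamma''_P$ have multiplicity $1$ in $D$. Hence they are vertical, of degree $1$ or $2$, and exactly $4N-2(\delta-\delta_0)$ of them have degree $1$. Comparing the two counts,
\begin{equation}\label{eq:count}
4N+2\delta_0\leq\tfrac32(\rho-1)+g+3.
\end{equation}
For $g=9$, this contradicts (S1).

For $g=10$, a split component $\Lambda$ has degree at least $2$, so any vertical curve over it is a whole fibre. By (S2), the curves over $\Lambda$ are $\Sigma_0$ and one fibre. In particular, $\Lambda$ is the only split component and $\rho=2$. As $\Sigma_0$ has multiplicity $2$ in $D$, we have $\delta_\Lambda\geq2$ and $\delta_0\geq4$. This contradicts \eqref{eq:count}.

\begin{step}
The number $s$ is not positive.
\end{step}

Assume that $s>0$. By the Hodge index theorem and Kawamata--Viehweg vanishing,
\[
s\leq\frac{2(g-1-\delta)^2}{g-1},\qquad
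\pi:=1+\tfrac12G\cdot(K_S+G)=s+\delta-g+2\geq0.
\]
For $\delta=4,5,6$, the upper bound on $s$ is $4,2,1$ if $g=9$, and $5,3,2$ if $g=10$. So either $\pi=0$ and $s\leq4$, or $\pi=1$ and $s\in\{4,5\}$.

Consider the components of $\tG$ together with the $b_2(S)-\rho$ exceptional curves of $S\to B$. By (S4), these are at least $b_2(S)+4$ curves. Each is a component of $D$, or a $(-2)$-curve disjoint from $D$ on which $G$ is trivial.

Contract $G$-trivial $(-1)$-curves as long as possible, and call the result $S_1$. The divisor $G$ descends to $S_1$, and $D$ maps to some $D_1\in|-K_{S_1}|$. A $G$-trivial curve on $S_1$ that is not in $D_1$ is a $(-2)$-curve disjoint from $D_1$. Therefore:
\begin{enumerate}
\item[$(*)$] On $S_1$, there are at least $b_2(S_1)+4$ curves that are components of $D_1$ or $(-2)$-curves disjoint from $D_1$.
\end{enumerate}

Suppose that $K_{S_1}+G$ is not nef. Then $S_1=\PS^2$ with $\deg G\leq2$, or $S_1=\F_n$ with $G$ of degree $1$ on the fibres. In both cases $\pi=0$, so $s\leq4$. On $\F_n$, the image $G-K_{S_1}$ of $H$ is nef, so $G$ has degree at least $n-2$ on the negative section. Thus $s\geq3n-4$ and $n\leq2$. The number of curves as in $(*)$ is at most $3$ on $\PS^2$, at most $4$ on $\F_0$ and $\F_1$, and at most $5$ on $\F_2$. This is a contradiction.

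So $K_{S_1}+G$ is nef. Then $\pi=1$, and $G\equiv-K_{S_1}$ by the Hodge index theorem. The surface $S_1$ is a weak del Pezzo surface of degree $s\leq5$, with $b_2(S_1)=10-s$. It has at most $9-s$ curves of self-intersection $-2$, and $D_1$ has at most $s$ other components. By $(*)$, $s=5$ and both bounds are attained. The anticanonical model of $S_1$ is then a normal quintic with $b_2=1$ that contains five lines. This contradicts Lemma~\ref{lem:dP}.

\medskip
All cases of Proposition~\ref{pro:genus} are excluded, and Theorem~\ref{main1} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The isomorphisms \eqref{eq:iso} hold without the Fano assumption. They show that $b_4(X)=1$, so $K_X$ is numerically proportional to an ample divisor. A resolution of $X$ is a compact manifold that contains $\C^3$ as the complement of a divisor, so its plurigenera vanish \cite{Kod}. Nodes are terminal, and a numerically trivial $K_X$ would be torsion \cite{Kaw}. Hence $K_X$ is neither ample nor numerically trivial, and $X$ is Fano. By Theorem~\ref{main1}, it is non-singular.
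\end{proof}

\section{Compactifications with worse singularities}\label{sec:ex}

The argument of Section~\ref{sec:top} rests on the fact that every node contributes a class of weight $-2$ to $H_3(X)$. Other terminal singularities can lower $b_3$ without doing so, and this leaves room for new compactifications.

\begin{proof}[Proof of Theorem~\ref{main2}]
Consider the following $3$-folds, with boundary $A=\{w=0\}$. All coordinates have weight $1$, except that $t$ has weight $2$ on $X_2$, and $y,t$ have weights $2,3$ on $X_1$.
\begin{align*}
X_4&=\{xw=y^2+z^2+t^2,\ \ uw=x^2+y^2+2z^2+3t^2\}\subset\PS^5,\\
X_3&=\{u(xw+y^2)+z^3+yw^2=0\}\subset\PS^4,\\
X_2&=\{t^2=(xw+z^2)^2+y^4+zw^3\}\subset\PS(1,1,1,1,2),\\
X_1&=\{t^2=(xw+z^2)^3+y^3+zw^5\}\subset\PS(1,1,1,2,3).
\end{align*}
In each case the chart $w=1$ is isomorphic to $\C^3$. Coordinates on it are $(y,z,t)$ for $X_4$, $(u,\,x+y^2,\,z)$ for $X_3$, and $(x+z^2,\,y,\,t)$ for $X_2$ and $X_1$. The last two $3$-folds avoid the singular points of their ambient spaces.

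For $d=1,2,4$, the surface $A$ is a cone over a non-singular elliptic curve. It is irreducible, and $X_d$ can be singular only at its vertex. On $X_4$, eliminating $w$ in the chart $u=1$ gives
\[
x^3=(1-x)y^2+(1-2x)z^2+(1-3x)t^2,
\]
which is the singularity in the statement. On $X_2$ and $X_1$, put $x=1$ and $v=w+z^2$. The local equations are
\[
t^2=v^2+y^4+z(v-z^2)^3,\qquad t^2=v^3+y^3+z(v-z^2)^5.
\]
Their sections by $z=0$ are Du Val, of types $A_3$ and $D_4$.

For $d=3$, the surface $A=\{uy^2+z^3=0\}$ is irreducible. The singular points of $X_3$ are given by $w=y=z=ux=0$. In the chart $u=1$, the equation is $w(x+yw)+y^2+z^3=0$. In the chart $x=1$, with $v=w+y^2$, it is
\[
v(u+yv-2y^3)+z^3+y^5=0.
\]

All these singularities are isolated compound Du Val points, hence terminal. The class group of $X_d$ is generated by the Cartier divisor $A$, so $X_d$ is factorial. By adjunction $-K_{X_d}=2A$, and $A^3=d$.
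\end{proof}

\begin{thebibliography}{CPPZ21}

\bibitem[CPPZ21]{CPPZ} I.~Cheltsov, J.~Park, Yu.~Prokhorov and M.~Zaidenberg, Cylinders in Fano varieties, \emph{EMS Surv. Math. Sci.} 8 (2021); arXiv:2007.14207.

\bibitem[Cut88]{Cut} S.~D.~Cutkosky, Elementary contractions of Gorenstein threefolds, \emph{Math. Ann.} 280 (1988).

\bibitem[DK15]{DK} A.~Dubouloz and T.~Kishimoto, Explicit biregular/birational geometry of affine threefolds: completions of $\mathbb A^3$ into del Pezzo fibrations and Mori conic bundles, arXiv:1508.01792.

\bibitem[DKN24]{DKN} A.~Dubouloz, T.~Kishimoto and M.~Nagaoka, Completions of the affine $3$-space into del Pezzo fibrations, arXiv:2401.02857.

\bibitem[Fur86]{Fur86} M.~Furushima, Singular del Pezzo surfaces and analytic compactifications of $3$-dimensional complex affine space $\C^3$, \emph{Nagoya Math. J.} 104 (1986).

\bibitem[Fur93]{Fur93} M.~Furushima, The complete classification of compactifications of $\C^3$ which are projective manifolds with the second Betti number one, \emph{Math. Ann.} 297 (1993).

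\bibitem[Fur96]{Fur96} M.~Furushima, Non-projective compactifications of $\C^3$ (I), \emph{Kyushu J. Math.} 50 (1996).

\bibitem[Fur98]{Fur98} M.~Furushima, Non-projective compactifications of $\C^3$ II (new examples), \emph{Kyushu J. Math.} 52 (1998).

\bibitem[Fur04]{Fur04} M.~Furushima, Singular Fano compactifications of $\C^3$ (I), \emph{Math. Z.} 248 (2004).

\bibitem[FN89]{FN} M.~Furushima and N.~Nakayama, The family of lines on the Fano threefold $V_5$, \emph{Nagoya Math. J.} 116 (1989).

\bibitem[HW81]{HW} F.~Hidaka and K.~Watanabe, Normal Gorenstein surfaces with ample anti-canonical divisor, \emph{Tokyo J. Math.} 4 (1981).

\bibitem[Hir54]{Hir} F.~Hirzebruch, Some problems on differentiable and complex manifolds, \emph{Ann. of Math.} 60 (1954).

\bibitem[IP99]{IP} V.~Iskovskikh and Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[JR11]{JR} P.~Jahnke and I.~Radloff, Terminal Fano threefolds and their smoothings, \emph{Math. Z.} 269 (2011).

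\bibitem[KZ99]{KZ} S.~Kaliman and M.~Zaidenberg, Affine modifications and affine hypersurfaces with a very transitive automorphism group, \emph{Transform. Groups} 4 (1999).

\bibitem[Kaw85]{Kaw} Y.~Kawamata, Minimal models and the Kodaira dimension of algebraic fiber spaces, \emph{J. Reine Angew. Math.} 363 (1985).

\bibitem[Kod71]{Kod} K.~Kodaira, Holomorphic mappings of polydiscs into compact complex manifolds, \emph{J. Differential Geom.} 6 (1971).

\bibitem[Kol89]{Kol} J.~Koll\'ar, Flops, \emph{Nagoya Math. J.} 113 (1989).

\bibitem[KP23]{KP} A.~Kuznetsov and Yu.~Prokhorov, One-nodal Fano threefolds with Picard number one, arXiv:2312.13782.

\bibitem[Mum61]{Mum} D.~Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, \emph{Publ. Math. IH\'ES} 9 (1961).

\bibitem[Nam97]{Nam} Y.~Namikawa, Smoothing Fano $3$-folds, \emph{J. Algebraic Geom.} 6 (1997).

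\bibitem[NS95]{NS} Y.~Namikawa and J.~Steenbrink, Global smoothing of Calabi--Yau threefolds, \emph{Invent. Math.} 122 (1995).

\bibitem[PS88]{PS} T.~Peternell and M.~Schneider, Compactifications of $\C^3$. I, \emph{Math. Ann.} 280 (1988).

\bibitem[Pro92]{Pro92} Yu.~Prokhorov, Fano threefolds of genus $12$ and compactifications of $\C^3$, \emph{St. Petersburg Math. J.} 3 (1992).

\bibitem[Pro15]{Pro15} Yu.~Prokhorov, On $G$-Fano threefolds, \emph{Izv. Math.} 79 (2015); arXiv:1506.07873.

\bibitem[Pro19]{Pro19} Yu.~Prokhorov, Rationality of Fano threefolds with terminal Gorenstein singularities, I, \emph{Proc. Steklov Inst. Math.} 307 (2019); arXiv:1907.05678.

\bibitem[Rei94]{Rei} M.~Reid, Nonnormal del Pezzo surfaces, \emph{Publ. Res. Inst. Math. Sci.} 30 (1994).

\bibitem[Tak89]{Tak} K.~Takeuchi, Some birational maps of Fano $3$-folds, \emph{Compositio Math.} 71 (1989).

\end{thebibliography}

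\end{document}
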